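\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{framed}
\usepackage[hidelinks]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\cstar}{c_{*}}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\clip}{\operatorname{clip}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dd}{\,\mathrm{d}}

\title{The Sharp Tail Condition for Universality of Online Discrepancy}
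\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of signing $N$ random vectors in $\R^M$ online so
that their final signed sum has small $\ell^\infty$ norm.  Jo and Lee proved
that centered i.i.d.\ entries with a finite fourth moment have the same
asymptotic optimum as Gaussian entries of equal variance when
$N/M\to T\in(0,\infty)$.  They asked for the weakest tail condition under
which this holds.

We prove that the condition
$x^3\,\Pp(|\xi|>x)\to0$
is necessary and sufficient.  Under it, the optimal expected discrepancy is
asymptotic to $\sigma V_T\sqrt M$, where $\sigma^2$ is the entry variance and
$V_T$ is the Brownian control value of Fiedler, Jackson, Lacker, and
Niles-Weed.  The entries may have any mean, and the result includes
$T=\infty$, with no restriction on the growth of $N$.

Under a moment bound of order $s>3$, the best possible worst-case failure
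probability has order $M^{-(s-3)/2}$.  For tails of index $s\in(2,3]$, the
optimal discrepancy has order $M^{1/(s-1)}$.  The main step is an algorithm
that reaches the Brownian value despite arbitrary small perturbations at
every arrival.  Large entries are passed to it gradually through a queue.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

An online balancing algorithm receives random vectors
$\xi_1,\ldots,\xi_N\in\R^M$ in order.  It must commit to a sign
$\eps_k\in\{-1,+1\}$ for $\xi_k$ without seeing the later vectors.  Write
\[
S_k:=\sum_{j\le k}\eps_j\xi_j,\qquad
D:=\frac{\norm{S_N}_\infty}{\sqrt M},\qquad
\opt:=\inf_{\eps\,\mathrm{online}}\E\norm{S_N}_\infty .
\]
Unless stated otherwise, the entries are independent copies of a variable
$\xi$ with law $\mu$.  We let $M\to\infty$ through all integers, with
$N=N_M$ and $N/M\to T\in(0,\infty]$.  Algorithms know $M$ and $N$ and may
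use independent randomness.

Bansal and Spencer \cite{BS20} showed that discrepancy $O(\sqrt M)$ is
achievable for Rademacher entries at every horizon.  For Gaussian entries
and $T<\infty$, Fiedler, Jackson, Lacker, and Niles-Weed \cite{FJLN26}
identified the limit of $\opt/\sqrt M$ as the value of a control problem.
Jo and Lee \cite{JL26} extended this limit to all centered laws with
variance one and a finite fourth moment.  Their algorithm ignores large
entries, and the fourth moment ensures that none of the $\Theta(M^2)$
entries has order $\sqrt M$.  In \cite[Section~7.2]{JL26} they ask which
tail condition is really needed, and whether reacting to large entries can
improve their failure probability.

We answer both questions.  Universality holds exactly when
\begin{equation}
x^3\,\Pp(|\xi|>x)\longrightarrow0\qquad(x\to\infty).
\label{eq:tail}
\end{equation}
In particular, a finite third moment suffices and no lower moment does.

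\subsection{Our results}

Put $\cstar=\sqrt{2/\pi}$.  For a standard Brownian motion $B$ and
$0<T<\infty$, the control value of \cite{FJLN26} is
\begin{equation}
V_T:=\inf\left\{\Bigl\|B_T+\int_0^Tu_t\dd t\Bigr\|_{L^\infty}:
u\text{ progressive},\ \norm{u_t}_{L^2}\le\cstar\text{ for a.e. }t\right\},
\label{eq:VT}
\end{equation}
in the natural filtration of $B$.  The limit
$V_\infty:=\lim_{T\to\infty}V_T$ is finite.  We normalize by $\sqrt M$ in
order to include $T=\infty$.  In the notation of \cite{JL26},
$R_\alpha=\sqrt\alpha\,V_{1/\alpha}$ and $\ell_\star=V_\infty$.

\begin{theorem}[Sharp condition for universality]
\label{thm:main}
Let $\mu$ be any law on $\R$ other than a point mass, with variance
$\sigma^2\in(0,\infty]$, and let $N/M\to T\in(0,\infty]$.
\begin{enumerate}[label=(\roman*),leftmargin=2.4em]
\item If \eqref{eq:tail} holds, then $\sigma<\infty$ and
$\opt/\sqrt M\to\sigma V_T$.  For each $\kappa>\sigma V_T$, a randomized
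online algorithm satisfies
\[
\Pp(D>\kappa)+\E(D-\kappa)_+\longrightarrow0 .
\]
It depends on $\mu$ only through the mean, the variance, and a bound on the
moment of order $5/2$.
\item If \eqref{eq:tail} fails, then for every $\kappa<\infty$,
\[
\limsup_{M\to\infty}\ \inf_{\eps\,\mathrm{online}}\Pp(D>\kappa)>0 .
\]
If also $\sigma<\infty$, then $\limsup\opt/\sqrt M>\sigma V_T$.
\item If $\sigma<\infty$ and $\kappa<\sigma V_T$, then
$\sup_{\eps\,\mathrm{online}}\Pp(D\le\kappa)\to0$.
\end{enumerate}
\end{theorem}

No centering is assumed.  For example, a uniformly random set system,
whose entries are uniform on $\{0,1\}$, has $\opt\sim\frac12V_T\sqrt M$.
The case $T=\infty$ gives the exact constant for the long-horizon problem
of \cite{BS20} when the horizon is known.

The quantitative version allows the entry laws to differ and to depend on
$M$.  Call an array of independent entries \emph{$(m,q,K)$-admissible} if
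every entry has mean $m$ and variance one, and there is an \emph{envelope}
$Z\ge0$ with $\E Z^q\le K$ and
$\Pp(|\xi_{k,i}-m|>t)\le\Pp(Z>t)$ for all $k,i,t$.  For i.i.d.\ entries we
take $Z=|\xi-m|$.  Define
\begin{equation}
\Lambda(x):=M\,\E[\min\{Z,N\};Z>x],\qquad
\Lambda_2(x):=M\,\E[Z\min\{Z,N\};Z>x].
\label{eq:load}
\end{equation}
Note that $\Lambda_2(x)=x\Lambda(x)+\int_x^\infty\Lambda(t)\dd t$.

\begin{theorem}[Quantitative bounds]
\label{thm:quantitative}
Fix $m\in\R$, $2<q\le3$, $K<\infty$, $\kappa>V_T$, and $A>0$.  There is
$C\ge1$ such that, for all large $M$ and each $0<x\le M^{2/q}$, one
randomized online algorithm satisfies
\begin{align}
\Pp\bigl(\norm{S_N}_\infty>\kappa\sqrt M+Cx\bigr)
 &\le C\bigl[M^{-A}+\Lambda(x)\bigr],
\label{eq:upper-prob}\\
\E\bigl(\norm{S_N}_\infty-\kappa\sqrt M-Cx\bigr)_+
 &\le C\bigl[M^{-A}+\Lambda_2(x)\bigr]
 \qquad\text{if }\Lambda(x)\le1/C,
\label{eq:upper-mean}
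\end{align}
for every $(m,q,K)$-admissible array.  Conversely, for i.i.d.\ entries with
mean $m$ and variance one, every online algorithm satisfies
\begin{equation}
\Pp(\norm{S_N}_\infty>x)\ge\frac{\min\{1,\Lambda(5x)\}}{64(1+|m|)},
\qquad x\ge2(1+|m|).
\label{eq:lower-prob}
\end{equation}
\end{theorem}

Given precomputed control data, the algorithm needs $O(M)$ memory and
$O(M)$ arithmetic operations and evaluations of fixed functions per
arrival.

Let $\mathcal M_s(K)$ be the class of centered laws with variance one and
$\E|\xi|^s\le K$.  For $s>4$ and $T<\infty$,
\cite[Corollary~1.4]{JL26} gives the rate $M^{-(s-4)/2}$ on this class.
The optimal rate is smaller by a factor $\sqrt M$.

\begin{corollary}[The optimal rate under a moment bound]
\label{cor:rate}
Fix $s>3$, $K>1$, and $\kappa>V_T$.  One randomized online algorithm has
\[
\sup_{\mu\in\mathcal M_s(K)}
\bigl\{\Pp_\mu(D>\kappa)+\E_\mu(D-\kappa)_+\bigr\}
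=O\bigl(M^{-(s-3)/2}\bigr).
\]
Knowledge of the law does not improve this order:
\[
\sup_{\mu\in\mathcal M_s(K)}\ \inf_{\eps\,\mathrm{online}}\Pp_\mu(D>\kappa)
=\Omega\bigl(M^{-(s-3)/2}\bigr).
\]
\end{corollary}

We also find the order of the optimum beyond the range of universality.

\begin{corollary}[Heavier tails]
\label{cor:order}
If $\mu$ has variance one and a finite moment of some order greater than
two, then
\begin{equation}
\opt\asymp\sqrt M+\int_0^\infty\min\{1,\Lambda(t)\}\dd t .
\label{eq:order}
\end{equation}
In particular, $\Pp(|\xi|>t)\asymp t^{-s}$ with $2<s\le3$ gives
$\opt\asymp M^{1/(s-1)}$.  For an arbitrary law, $\opt=O(\sqrt M)$ if and
only if $\sup_{t>0}t^3\,\Pp(|\xi|>t)<\infty$.
\end{corollary}

\subsection{Overview of the proof}

\paragraph{The exponent three.}
A typical arrival changes a coordinate by $O(1)$, so undoing an entry of
size $y$ takes order $y$ arrivals.  An entry of size $y\gg\sqrt M$ therefore
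causes failure if it lies in one of the last $cy$ columns.  The expected
number of such entries has order $My\,\Pp(|\xi|>y)$.  At $y\asymp\sqrt M$
this is the quantity in \eqref{eq:tail}.  Section~\ref{sec:lower-large} turns
this count into \eqref{eq:lower-prob}.

\paragraph{A queue for the large entries.}
For the upper bound we design an algorithm for truncated entries that
tolerates an arbitrary perturbation of Euclidean norm $\eta$ at every step,
where $\eta>0$ is a constant.  Entries larger than $x$ are stored in a
buffer and released as such perturbations.  The norm of the buffer is
dominated by a single-server queue, which is nonempty at time $N$ with
probability at most $\Lambda(x)/\eta$.

\paragraph{The truncated entries.}
Under every online signing, the martingale parts of the rows have nearly
Gaussian empirical statistics (Lemma~\ref{lem:invariance}).  This lets us
follow a Brownian control until the state is close to the target cube in
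Euclidean distance.  We then use blocks of geometrically decreasing length.
Each block cancels the excess left by the preceding one and gives up a
small amount of radius.  All drift errors are measured in Euclidean norm,
which is why the perturbations are harmless.  We need no strong
approximation of individual rows and no F\"ollmer drift.

\paragraph{The Brownian lower bound.}
For $\kappa<V_T$, convex separation gives a test function that certifies
infeasibility of the control problem.  We evaluate it on the martingale
part of each row and pair the resulting vector with $S_N$.  The test
function has mean zero.  This removes both the mean of the entries and the
state accumulated before the last $O(M)$ steps.

\subsection{Related work}

The closest papers are \cite{FJLN26} and \cite{JL26}.  The control problem,
its convex duality, and the use of the Doob decomposition come from
\cite{FJLN26}.  Both papers reserve a short final period for correcting the
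state.  Our sign rule and Lemma~\ref{lem:response} adapt
\cite[Section~3.1]{JL26} to fewer than three moments.  From
\cite[Section~4]{JL26} and its companion \cite{JL26a} we take simple
predictable controls, and from \cite{JL26} the device of recovering the
noise by subtracting the requested drift.

Correction over shrinking blocks goes back to Kim and Roche \cite{KR98};
Abbe, Li, and Sly \cite{ALS22} developed it for the symmetric perceptron.
Here it serves as the last stage of an asymptotically optimal algorithm.
The queue estimate uses Kingman's inequality \cite{Kingman62}.  Our
long-horizon estimate is a negative-drift argument in the manner of
\cite{PR99}.

Gamarnik, K{\i}z{\i}lda\u{g}, Perkins, and Xu \cite{GKPX23} proved online
lower bounds of order $\sqrt M$.  Wengiel \cite{Wengiel26} obtains
discrepancy $O(\sqrt M)$ at every horizon for sub-exponential entries that
need not be centered, and a lower bound of this order under finite
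variance.  That algorithm does not need to know $N$, and its failure
probability is $e^{-\Omega(\sqrt M)}$; the paper does not identify the
constant.  For sparse binary vectors, the order of the optimum is found in
\cite{AT26,Wengiel26b}.

\paragraph{Organization.}
Section~\ref{sec:control} prepares the control and the dual test function.
Section~\ref{sec:estimates} treats truncated vectors, and
Section~\ref{sec:algorithm} proves the upper bounds in
Theorem~\ref{thm:quantitative}.  Section~\ref{sec:lower} contains the two
lower bounds.  Section~\ref{sec:consequences} deduces the remaining results,
and Section~\ref{sec:sbp} applies them to the perceptron.

\section{The Brownian control problem}
\label{sec:control}

\subsection{Notation and quoted results}

For $v,w\in\R^M$, put $\ip vw_M=\ip vw/M$ and $|v|_M=\norm v_2/\sqrt M$.
The map $\Pi_b$ is the Euclidean projection onto the ball of radius $b$, and
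$\clip_b$ is the projection onto the cube $[-b,b]^M$.  Functions of scalars
act on vectors coordinatewise.

We use the Burkholder--Rosenthal inequality \cite{Burkholder73}: for
martingale differences $D_k$ and $p\ge2$,
\begin{equation}
\E\Bigl|\sum_kD_k\Bigr|^p
\le C_p\,\E\Bigl(\sum_k\E[D_k^2\mid\cF_{k-1}]\Bigr)^{p/2}
 +C_p\sum_k\E|D_k|^p .
\label{eq:BR}
\end{equation}
The right side is at most $2C_p(\sum_k\norm{D_k}_{L^p}^2)^{p/2}$.
About the value \eqref{eq:VT} we need only the following.

\begin{proposition}[{\cite{FJLN26}, summarized in Section~1.3 there}]
\label{prop:facts}
On $(0,\infty)$, the function $T\mapsto V_T$ is positive, continuous,
nondecreasing, and at most $(\pi/2)^{3/2}$.
\end{proposition}

\subsection{Simple controls and a dual test function}

Fix a finite horizon $T'>0$.  Given an integer $J$, let
$\mathbf G=(G_1,\ldots,G_J)$ be the increments of $B$ over the $J$ equal
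subintervals of $[0,T']$.

\begin{lemma}
\label{lem:control}
Let $0<c_1<\cstar$, $a>(\cstar/c_1)V_{T'}$, and $\theta>0$.  There are $J$
and bounded Lipschitz functions $f_j:\R^{j-1}\to\R$, $1\le j\le J$, such
that
\[
\norm{f_j(G_{<j})}_{L^2}\le c_1,\qquad
\norm{(|\Psi(\mathbf G)|-a)_+}_{L^2}<\theta,
\qquad\text{where }
\Psi(y):=\sum_{j=1}^J\Bigl(y_j+\frac{T'}Jf_j(y_{<j})\Bigr).
\]
\end{lemma}

\begin{proof}
Put $b=\cstar/c_1>1$.  Multiplying space by $b$ and time by $b^2$ divides
the drift by $b$.  Since $bV_{T'/b^2}\le bV_{T'}<a$, there is a control $u$
on $[0,T']$ with $\norm{u_t}_{L^2}\le c_1$ whose terminal state lies in
$[-a,a]$.

For $J=2^n$, consider the processes that, on the $j$th subinterval, equal a
function of $G_{<j}$.  These subspaces of $L^2(\dd t\otimes\Pp)$ increase
with $n$, and their union is dense in the progressive processes.  Hence the
orthogonal projections of $u$ converge to $u$, and the terminal states
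converge in $L^2$.  On each subinterval the projection is a conditional
expectation of the time average of $u$, so its $L^2$ norm is at most $c_1$.
Fix a large $n$.  It remains to note that the bounded Lipschitz functions in
the closed $L^2$ ball of radius $c_1$ are dense in that ball.
\end{proof}

The next lemma is a form of the duality in \cite{FJLN26}.

\begin{lemma}
\label{lem:dual}
If $0\le\kappa<V_{T'}$, there are $J$ and an odd $F\in C_c^\infty(\R^J)$
such that $\Xi=F(\mathbf G)$ satisfies
\[
\mathcal L(\Xi):=\E[\Xi B_{T'}]
-\cstar\int_0^{T'}\norm{\Xi_t}_{L^2}\dd t-\kappa\,\E|\Xi|>0,
\qquad\Xi_t:=\E[\Xi\mid\cF_t^B].
\]
\end{lemma}

\begin{proof}
Let $\mathcal C\subset L^2(\cF^B_{T'})$ consist of the variables
$B_{T'}+\int_0^{T'}u_t\dd t-U$, with $u$ as in \eqref{eq:VT} and
$|U|\le\kappa$.  Both $u$ and $U$ range over closed bounded convex subsets
of Hilbert spaces.  Thus $\mathcal C$ is convex and weakly compact.  It does
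not contain zero, so its element $\Xi$ of least norm satisfies
$\E[\Xi Y]\ge\E\Xi^2>0$ for all $Y\in\mathcal C$.  Taking
$u_t=-\cstar\Xi_t/\norm{\Xi_t}_{L^2}$, with $0/0=0$, and
$U=\kappa\operatorname{sgn}\Xi$ gives $\mathcal L(\Xi)>0$.

The functional $\mathcal L$ is continuous on $L^2$, so we may replace $\Xi$
by $F(\mathbf G)$ for some $J$ and $F\in C_c^\infty(\R^J)$.  It is also
concave, and unchanged when $F(y)$ is replaced by $-F(-y)$.  We may therefore
pass to the odd part of $F$.
\end{proof}

\section{Estimates for truncated vectors}
\label{sec:estimates}

Let $M^{-1/2}\le\delta\le1$.  A random vector $\zeta\in\R^M$ is
\emph{$\delta$-regular} if its coordinates are independent and
\[
|\zeta_i|\le\delta\sqrt M,\qquad
1-\delta\le\E\zeta_i^2\le1,\qquad
\norm{\E\zeta}_2\le\delta .
\]
Then $\E\ip v\zeta^2\le2\norm v_2^2$ for every $v$.  By Cauchy--Schwarz,
\begin{equation}
\norm{\E[\phi\zeta]}_2\le\sqrt2
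\qquad\text{for every random variable $\phi$ with }|\phi|\le1 .
\label{eq:bessel}
\end{equation}
In this section $\zeta_1,\zeta_2,\ldots$ are $\delta$-regular vectors and
$\eps_1,\eps_2,\ldots$ are signs.  Both sequences are adapted to a
filtration $(\cF_k)$, and $\zeta_k$ is independent of $\cF_{k-1}$.  For an
interval $I$ of steps, write
\begin{equation}
u_k:=\E[\eps_k\zeta_k\mid\cF_{k-1}],\qquad
d_k:=\eps_k\zeta_k-u_k,\qquad
B_I:=\frac1{\sqrt M}\sum_{k\in I}d_k .
\label{eq:doob}
\end{equation}

\subsection{Realizing a requested drift}

Fix $0<c<\cstar$, $2<q\le3$, and $K<\infty$, and let $G\sim N(0,1)$.  The
function $b\mapsto\E[G\tanh(bG)]$ increases continuously from $0$ to
$\cstar$ and has slope one at zero.  Hence, for $0<\rho\le c$, the equation
$\E[G\tanh(\beta\rho G)]=\rho$ determines a number $\beta=\beta(\rho)$,
bounded in terms of $c$.  Set $\beta(0)=1$.  For $\norm r_2\le c$, define
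\[
\phi_r(\zeta):=\tanh\bigl(\beta(\norm r_2)\ip r\zeta\bigr),\qquad
\mathfrak e(r):=\norm r_2\norm r_\infty^{q-2}+\delta .
\]

\begin{lemma}
\label{lem:response}
There is $C_0=C_0(c,q,K)$ such that, if $\zeta$ is $\delta$-regular and each
coordinate has $q$th absolute moment at most $K$, then
\[
\norm{\E[\phi_r(\zeta)\zeta]-r}_2+|\E\phi_r(\zeta)|\le C_0\,\mathfrak e(r).
\]
\end{lemma}

\begin{proof}
Assume $\rho=\norm r_2>0$ and put $f(t)=\tanh(\beta t)$.  In this proof,
subscripts denote coordinates.  Oddness and Gaussian integration by parts
give $\E f(\rho G)=0$ and $\E f'(\rho G)=1$.  For $g\in\{f,f'\}$, the
second-order Taylor remainder at increment $t$ is at most
$C\min\{t^2,|t|^3\}\le C|t|^q$.  Replacing the coordinates of $\zeta$ one at
a time by standard Gaussians gives
\begin{equation}
|\E g(\ip r\zeta)-\E g(\rho G)|
\le C\sum_i\bigl(|r_i|\,|\E\zeta_i|+\delta r_i^2+|r_i|^q\bigr)
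\le C\mathfrak e(r).
\label{eq:lindeberg}
\end{equation}
The case $g=f$ bounds $|\E\phi_r(\zeta)|$.

Next let $Y_i=\ip r\zeta-r_i\zeta_i$.  The first-order remainder of $f$ is
at most $C|t|^{q-1}$, so
\[
\E[\phi_r(\zeta)\zeta_i]
=\E\zeta_i\,\E f(Y_i)+r_i\,\E\zeta_i^2\,\E f'(Y_i)+O(|r_i|^{q-1}).
\]
By \eqref{eq:lindeberg}, $|\E f'(Y_i)-1|\le C(|r_i|+\mathfrak e(r))$.  Thus
\[
|\E[\phi_r(\zeta)\zeta_i]-r_i|
\le|\E\zeta_i|+C|r_i|\bigl(\norm r_\infty^{q-2}+\delta\bigr),
\]
and we take the Euclidean norm.
\end{proof}

To handle entries with nonzero mean, we also keep
$\Sigma_k:=\eps_1+\cdots+\eps_k$ small.  Let $\varsigma_k=1$ if
$\Sigma_{k-1}\ge0$, and $\varsigma_k=-1$ otherwise.  Given an
$\cF_{k-1}$-measurable \emph{request} $r_k$ with $\norm{r_k}_2\le c$, choose
the sign with fresh randomness so that
\begin{equation}
\E[\eps_k\mid\cF_{k-1},\zeta_k]
=(1-\pi_k)\phi_{r_k}(\zeta_k)-\pi_k\varsigma_k,
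\qquad\pi_k:=\min\{1,(C_0+1)\mathfrak e(r_k)\}.
\label{eq:rule}
\end{equation}

\begin{lemma}
\label{lem:rule}
Suppose $\E|\zeta_{k,i}|^q\le K$ for all $k,i$, and put $C_1=4C_0+3$.  Under
\eqref{eq:rule}, for every $k$,
\[
\norm{u_k-r_k}_2\le C_1\mathfrak e(r_k),\qquad
\E e^{\delta|\Sigma_k|}\le6\delta^{-2}.
\]
\end{lemma}

\begin{proof}
Lemma~\ref{lem:response} and \eqref{eq:bessel} give
$\norm{u_k-r_k}_2\le C_0\mathfrak e(r_k)+(\sqrt2+\delta)\pi_k$, which proves
the first claim.  The choice of $\pi_k$ also gives
$\E[\varsigma_k\eps_k\mid\cF_{k-1}]\le-\delta$.  When $\Sigma_{k-1}\ne0$ we
have $|\Sigma_k|=|\Sigma_{k-1}|+\varsigma_k\eps_k$, and
\[
\E[e^{\delta\varsigma_k\eps_k}\mid\cF_{k-1}]
\le\cosh\delta-\delta\sinh\delta\le1-\delta^2/2 .
\]
Hence $\E e^{\delta|\Sigma_k|}\le(1-\delta^2/2)\E e^{\delta|\Sigma_{k-1}|}+3$,
and induction finishes the proof.
\end{proof}

\subsection{An invariance principle for arbitrary signings}

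We return to arbitrary adapted signs.  We have $|d_{k,i}|\le2\delta\sqrt M$
and $\E[d_{k,i}^2\mid\cF_{k-1}]=\E\zeta_{k,i}^2-u_{k,i}^2\le1$.  Therefore,
for $p\ge2$,
\begin{equation}
\E[|d_{k,i}|^p\mid\cF_{k-1}]\le(2\delta\sqrt M)^{p-2},\qquad
\E|B_{I,i}|^p\le C_p\bigl(\tau^{p/2}+\tau\delta^{p-2}\bigr),
\quad\tau=\frac{|I|}M,
\label{eq:d-moments}
\end{equation}
where the second bound is \eqref{eq:BR}.

Partition $\{1,\ldots,n\}$ into deterministic intervals $I_1,\ldots,I_J$,
some of which may be empty.  For row $i$, let
$Y_{k,i}=(B_{I_j\cap[1,k],i})_{j\le J}\in\R^J$.  For $F:\R^J\to\R$, put
$F_k(y)=\E F(y+\Gamma_k)$, where $\Gamma_k$ has independent centered
Gaussian components with variances $|I_j\cap(k,n]|/M$.

\begin{lemma}
\label{lem:invariance}
Let $n\le\bar TM$ and $p\ge2$.
\begin{enumerate}[label=(\alph*),leftmargin=2.4em]
\item Suppose that $F\in C^3$, and that $F$ and its derivatives of order at
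most three are bounded by $b(1+|y|)^b$.  For $0\le k_0\le n$ and
$\cF_{k_0}$-measurable weights $v_i\in[-1,1]$,
\[
\Bigl\|\frac1M\sum_iv_i\bigl(F(Y_{n,i})-F_{k_0}(Y_{k_0,i})\bigr)\Bigr\|_{L^p}
\le C(b,J,\bar T,p)\,\delta .
\]
\item If $F$ is continuous with polynomial growth and $\theta>0$, then
\[
\Pp\Bigl(\Bigl|\frac1M\sum_iF(Y_{n,i})-\E F(\Gamma_0)\Bigr|>\theta\Bigr)
\le C(F,\theta,\bar T,p)\,\delta^p .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $k\in I_j$, the function $F_{k-1}$ is the average of $F_k$ over an
$N(0,1/M)$ shift of coordinate $j$.  Taylor expansion at $Y_{k-1,i}$ gives,
for $k>k_0$,
\[
v_i\bigl(F_k(Y_{k,i})-F_{k-1}(Y_{k-1,i})\bigr)
=\frac{g_{k,i}d_{k,i}}{\sqrt M}+\frac{h_{k,i}(d_{k,i}^2-1)}M+R_{k,i}.
\]
Here $g_{k,i}$ and $h_{k,i}$ are predictable and bounded in absolute value
by $\omega_{k,i}:=C(1+|Y_{k-1,i}|)^b$, and
\[
|R_{k,i}|\le\omega_{k,i}M^{-3/2}(1+|d_{k,i}|^3)
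\le2\delta\,\omega_{k,i}(1+d_{k,i}^2)/M .
\]
By \eqref{eq:d-moments}, each moment of $\omega_{k,i}$ is bounded by a
constant.  We sum the three terms over $k$ and average over $i$.

For the linear term, apply \eqref{eq:BR} conditionally to the independent
coordinates of $\zeta_k$.  Since $\E|\zeta_{k,i}|^p\le M^{p/2-1}$,
\[
\E\bigl[|\ip{g_k}{\zeta_k}|^p\mid\cF_{k-1}\bigr]
\le C\Bigl(\norm{g_k}_2^p+M^{p/2-1}\sum_i|g_{k,i}|^p\Bigr)
\le CM^{p/2-1}\sum_i\omega_{k,i}^p .
\]
Multiplying by $\eps_k$ does not change absolute values.  So the martingale
differences $\ip{g_k}{d_k}$ have $L^p$ norm $O(\sqrt M)$, and
$M^{-3/2}\sum_k\ip{g_k}{d_k}$ has $L^p$ norm $O(M^{-1/2})$.

For the quadratic term, put
$D_{k,i}=(d_{k,i}^2-\E[d_{k,i}^2\mid\cF_{k-1}])/M$.  For $t\in\{2,p\}$,
\eqref{eq:d-moments} gives $\E[|D_{k,i}|^t\mid\cF_{k-1}]\le C\delta^t/M$.
By \eqref{eq:BR}, in every row,
\begin{equation}
\Bigl\|\sum_kh_{k,i}D_{k,i}\Bigr\|_{L^p}
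+\Bigl\|\sum_k\omega_{k,i}D_{k,i}\Bigr\|_{L^p}\le C\delta .
\label{eq:quadratic}
\end{equation}
The rest of the quadratic term is at most
$M^{-2}\sum_{k,i}\omega_{k,i}(\delta+u_{k,i}^2)$.  Since
$\sum_i\omega_{k,i}u_{k,i}^2\le2\norm{\omega_k}_2$ by \eqref{eq:bessel}, its
$L^p$ norm is $O(\delta+M^{-1/2})$.  Finally, \eqref{eq:quadratic} shows that
$M^{-1}\sum_k\omega_{k,i}(1+d_{k,i}^2)$ is bounded in $L^p$.  The remainders
thus contribute $O(\delta)$, which proves (a).

For (b), choose an integer $t$ such that $F/P$ vanishes at infinity, where
$P(y)=(1+|y|^2)^t$.  For any $\theta'>0$ there is
$\widetilde F\in C_c^\infty$ with $|F-\widetilde F|\le\theta'P$.  Take
$\theta'$ small, and apply (a) with $k_0=0$ and Markov's inequality to
$\widetilde F$ and $P$.
\end{proof}

\section{The online algorithm}
\label{sec:algorithm}

We prove \eqref{eq:upper-prob} and \eqref{eq:upper-mean}.  Throughout, $M$
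is large, and all estimates are uniform in $x$ and in the admissible array.
An event has \emph{overwhelming probability} if its complement has
probability $O(M^{-A'})$ for every $A'>0$.

\subsection{The algorithm and its parameters}

Set $\delta=M^{-(q-2)/(4q)}$ and $H=\delta\sqrt M=M^{(q+2)/(4q)}$.  Then
$MH^{-q}=\delta^q$, so
\begin{equation}
M\,\Pp(Z>H)\le K\delta^q,\qquad
\sqrt M\,\E[Z;Z>H]\le K\delta^{q+1},\qquad
\E[Z^2;Z>H]\le K\delta^{q+2}.
\label{eq:truncation}
\end{equation}
Split the centered column as
\[
\xi_k-m\1=\zeta_k+\chi_k+\lambda_k .
\]
The \emph{small} part $\zeta_k$ keeps the entries of absolute value at most
$H$.  The \emph{large} part $\lambda_k$ keeps those exceeding $\max\{H,x\}$.
The \emph{medium} part $\chi_k$ keeps the rest.  By \eqref{eq:truncation},
$\zeta_k$ is $\delta$-regular.

Choose constants in the following order.
\begin{enumerate}[label=(P\arabic*),leftmargin=3em,itemsep=2pt]
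\item Take $a\in(V_T,\kappa)$, $g=(\kappa-a)/2$, and $0<c_1<c<\cstar$ with
$(\cstar/c_1)V_T<a$.
\item With $C_1$ from Lemma~\ref{lem:rule}, take $c_0\in(0,c)$ such that
$C_1c_0^{q-2}\le1/24$.  Put $\varrho(t)=32c_0^{-1/2}t^{1/4}$, and take
$h\in(0,T)$ with $\varrho(2h)\le g$.
\item Put $R=4/c_0$ and $h_0=8R/c_0$.  If $T<\infty$, let $L=0$ and
$T'=T-h$.  If $T=\infty$, let $L=\varrho(2h_0)$ and $T'=2L/(c-c_1)$.  In
both cases $c_1+L/T'<c$ and $V_{T'}\le V_T$.
\item Take $J,f_j,\Psi$ from Lemma~\ref{lem:control} with $\theta=c_0h/8$.
Let $C_f$ be $2T'\sqrt J$ times the largest Lipschitz constant of
$f_1,\ldots,f_J,\Psi$.
\item Take $0<\eta\le c_0/12$ with
$(C_f+1)\eta<\min\{\theta,\ c-c_1-L/T'\}$.
\end{enumerate}
The arrivals are divided into stages $0,1,2,3$, of lengths
$N_0+N_1+N_2+N_3=N$.  Always $N_2=J\lfloor T'M/J\rfloor$.  If $T<\infty$, set
$N_0=N_1=0$.  If $T=\infty$, set $N_1=\lceil h_0M\rceil$ and
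$N_3=\lceil hM\rceil$.  In both cases $N-N_0=O(M)$ and
$hM/2\le N_3\le2hM$.

\begin{framed}
\noindent\textbf{Algorithm 1} (buffered online balancing).
Start with state $X_0=0$ and buffer $Q_0=0$.  For $k=1,\ldots,N$:
\begin{enumerate}[leftmargin=2em,itemsep=2pt,topsep=2pt]
\item Compute a request $r_k$ from the past.
\begin{itemize}[leftmargin=1.2em,itemsep=1pt,topsep=1pt]
\item Stage 0: $r_k=-c_0X_{k-1}/\Phi_{k-1}$, where
$\Phi_k=(\norm{X_k}_2^2+R^2M^2)^{1/2}$.
\item Stage 1: use the halving rule (Section~\ref{sec:halving}) with target
$0$.
\item Stage 2: use the tracking rule (Section~\ref{sec:tracking}).
\item Stage 3: use the halving rule with target
$\clip_{a\sqrt M}(X_{N-N_3})$.
\end{itemize}
\item Observe $\xi_k$ and choose $\eps_k$ by \eqref{eq:rule}.
\item Release $w_k=\Pi_\eta(Q_{k-1}+\eps_k\lambda_k)$, and update
\[
Q_k=Q_{k-1}+\eps_k\lambda_k-w_k,\qquad
X_k=X_{k-1}+\eps_k\zeta_k+\1_{\{k\le N_0\}}\eps_k\chi_k+w_k .
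\]
\end{enumerate}
\end{framed}

Let $\cF_k$ be generated by the columns and random choices through step $k$.
Summing the updates gives
\begin{equation}
S_N=X_N+m\Sigma_N\1+\sum_{k>N_0}\eps_k\chi_k+Q_N .
\label{eq:terminal}
\end{equation}
Put $e_k=u_k-r_k+w_k$.  After stage 0 we have
\begin{equation}
X_k-X_{k-1}=r_k+d_k+e_k .
\label{eq:increment}
\end{equation}
Lemma~\ref{lem:rule} and our choices give, on every trajectory,
\begin{equation}
\norm{e_k}_2\le c_0/6\quad\text{if }\norm{r_k}_2\le c_0,
\qquad
\norm{e_k}_2\le2\eta\quad\text{if }\norm{r_k}_\infty\le M^{-1/4}.
\label{eq:errors}
\end{equation}
The next three lemmas use no property of $w_k$ except that it is adapted and
$\norm{w_k}_2\le\eta$.

\subsection{Correction on shrinking blocks}
\label{sec:halving}

The halving rule runs for $n$ steps toward a target $z$ known at the start.
Put $n_0=n$ and $n_{j+1}=\lfloor n_j/2\rfloor$, stopping at zero.  Divide the
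steps into consecutive blocks $I_0,I_1,\ldots$ of lengths
$l_j=\lceil n_j/2\rceil$.  Then $l_j\le2^{-j}n$, consecutive lengths satisfy
$l_{j+1}\ge l_j/3$, and the last block has length one.  Set
\[
\tau_j=l_j/M,\qquad
b_j=5c_0^{-1/2}\max\{\tau_j,\delta^{1/4}\}^{1/4}.
\]
Let $y_0$ be the initial state minus $z$.  Throughout $I_j$, request
$-\Pi_{c_0}(y_j/l_j)$.  At the end of the block, set
\[
y_j'=y_j+\sum_{k\in I_j}(X_k-X_{k-1}),\qquad
y_{j+1}=y_j'-\clip_{b_j\sqrt M}(y_j').
\]

\begin{lemma}
\label{lem:halving}
Fix $t>0$ and let $n\le tM$.  With overwhelming probability, if
$\norm{X-z}_2\le c_0n/2$ at the start of the halving rule, then
$\norm{X-z}_\infty\le\varrho(t)\sqrt M$ at its end.
\end{lemma}

\begin{proof}
We claim that, with overwhelming probability, all $O(\log M)$ blocks satisfy
\begin{equation}
M\sum_i(|B_{I_j,i}|-b_j)_+^2\le(c_0l_j/6)^2 .
\label{eq:block-noise}
\end{equation}
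If $\tau_j<\delta^{1/4}$, then \eqref{eq:d-moments} gives
$\norm{B_{I_j,i}}_{L^p}\le C_p\delta^{1/8}$ for every $p\ge2$, while
$b_j\ge\delta^{1/16}$.  By Markov's inequality and a union bound, the left
side vanishes with overwhelming probability.  If $\tau_j\ge\delta^{1/4}$,
apply Lemma~\ref{lem:invariance}(a) to this block with $F(y)=y^6$.  With
overwhelming probability,
\[
\frac1M\sum_iB_{I_j,i}^6\le15\tau_j^3+\delta^{3/4}\le16\tau_j^3 .
\]
Since $(|y|-b)_+^2\le y^6/b^4$, the left side of \eqref{eq:block-noise} is
then at most $16M^2\tau_j^3/b_j^4=(4c_0l_j/25)^2$.  This proves the claim.

Suppose that $\norm{y_j}_2\le c_0l_j$, as holds for $j=0$.  The requests in
$I_j$ then sum to $-y_j$, so
$y_j'=\sqrt M B_{I_j}+\sum_{k\in I_j}e_k$ by \eqref{eq:increment}.  The norm
of $y_{j+1}$ is the distance from $y_j'$ to $[-b_j\sqrt M,b_j\sqrt M]^M$.
By \eqref{eq:block-noise} and \eqref{eq:errors},
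\[
\norm{y_{j+1}}_2\le c_0l_j/6+c_0l_j/6=c_0l_j/3 .
\]
The induction therefore continues, and the last residual has norm at most
one.  At the end, $X-z$ is this residual plus the sum of the clipped
vectors.  Finally,
\[
\sum_jb_j\le\frac{5c_0^{-1/2}t^{1/4}}{1-2^{-1/4}}+O(\delta^{1/16}\log M),
\]
and $5/(1-2^{-1/4})<32$.
\end{proof}

\subsection{Following the Brownian control}
\label{sec:tracking}

Let $y$ be the state at the start of stage 2.  Divide this stage into blocks
$I_1,\ldots,I_J$ of length $l=N_2/J$.  Throughout $I_j$, request
\[
r^{(j)}=\Pi_c\bigl(M^{-1/2}f_j(W_1,\ldots,W_{j-1})-y/N_2\bigr).
\]
At the end of the block, record
$W_j=M^{-1/2}\sum_{k\in I_j}(X_k-X_{k-1}-r^{(j)})$.

\begin{lemma}
\label{lem:tracking}
With overwhelming probability, if $\norm y_\infty\le L\sqrt M$, then
$\norm{X-\clip_{a\sqrt M}(X)}_2\le2\theta M$ at the end of stage 2.
\end{lemma}

\begin{proof}
Write $\mathbf B=(B_{I_1},\ldots,B_{I_J})$ and $\mathbf W=(W_1,\ldots,W_J)$.
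Since $l/M\to T'/J$, Lemmas~\ref{lem:control} and~\ref{lem:invariance}(b)
give, with overwhelming probability,
\[
\max_j|f_j(\mathbf B_{<j})|_M\le c_1+\eta,\qquad
\bigl|(|\Psi(\mathbf B)|-a)_+\bigr|_M\le\theta+\eta .
\]
Assume these bounds and $\norm y_\infty\le L\sqrt M$.  The functions $f_j$
are bounded, so $\norm{r^{(j)}}_\infty=O(M^{-1/2})$.  By
\eqref{eq:increment} and \eqref{eq:errors}, $|W_j-B_{I_j}|_M\le2T'\eta$.
Replacing $\mathbf B$ by $\mathbf W$ thus increases each displayed norm by at
most $C_f\eta$.

Also $\norm{y/N_2}_2\le L/T'+o(1)$.  By (P5), the projection $\Pi_c$ changes
no request.  The terms $-y/N_2$ then cancel the initial state, and the stage
ends at
\[
\frac X{\sqrt M}=\sum_j\Bigl(W_j+\frac lMf_j(\mathbf W_{<j})\Bigr).
\]
This differs from $\Psi(\mathbf W)$ by $O(1/M)$ in each coordinate.  The
claim follows from $(C_f+1)\eta<\theta$.
\end{proof}

\subsection{Long horizons}

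\begin{lemma}
\label{lem:long}
For every $A'>0$, uniformly in $N_0$,
$\E(\norm{X_{N_0}}_2-3RM)_+=O(M^{-A'})$.
\end{lemma}

\begin{proof}
Let $k\le N_0$ and $\Delta_k=X_k-X_{k-1}$.  Concavity of the square root
gives
\[
\Phi_k-\Phi_{k-1}\le U_k:=
\frac{\ip{X_{k-1}}{\Delta_k}}{\Phi_{k-1}}+\frac{\norm{\Delta_k}_2^2}{2RM}.
\]
By \eqref{eq:truncation}, $\E\ip v{\chi_k}^2\le\delta$ for unit vectors $v$,
so $\norm{\E[\eps_k\chi_k\mid\cF_{k-1}]}_2\le\sqrt\delta$.  Together with
\eqref{eq:errors}, this gives
$\norm{\E[\Delta_k\mid\cF_{k-1}]-r_k}_2\le c_0/4$.  Moreover,
$\E[\norm{\Delta_k}_2^2\mid\cF_{k-1}]\le2M$.  Hence
\[
\E[U_k\mid\cF_{k-1}]\le-c_0\frac{\norm{X_{k-1}}_2^2}{\Phi_{k-1}^2}+\frac{c_0}2 .
\]
This is always at most one, and is at most $-c_0/4$ when
$\Phi_{k-1}\ge2RM$.

Put $\bar x=M^{2/q}$ and $\upsilon=\zeta_k+\chi_k$.  The coordinates of
$\upsilon$ are independent, are bounded by $\bar x$, and have second moments
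at most one.  Also $\norm{\E\upsilon}_2\le1$.  For $p\ge2$ and
$\norm v_2\le1$, \eqref{eq:BR} gives
\[
\E|\ip v\upsilon|^p\le C_p\bar x^{p-2},\qquad
\E\bigl(\norm\upsilon_2^2/M\bigr)^p
\le C_p\bigl(1+(\bar x^2/M)^{p-1}\bigr)\le2C_p\bar x^{p-1}.
\]
So $D_k=U_k-\E[U_k\mid\cF_{k-1}]$ satisfies
$\E[|D_k|^p\mid\cF_{k-1}]\le C_p'\bar x^{p-1}$ for every $p\ge2$.

Let $N_0-l$ be the last time at most $N_0$ at which $\Phi<2RM$.  It exists
because $\Phi_0=RM$.  If $l\ge1$, then
\[
\Phi_{N_0}\le2RM+1-\frac{c_0(l-1)}4+\sum_{k=N_0-l+1}^{N_0}D_k
\le3RM-\frac{c_0(l+M)}4+\sum_{k=N_0-l+1}^{N_0}D_k .
\]
Sum over the possible values of $l$, and use $(y-t)_+\le|y|^p/t^{p-1}$ and
\eqref{eq:BR}.  For $p>4$ we obtain
\[
\E(\Phi_{N_0}-3RM)_+
\le C\sum_{l\ge1}\frac{(l\bar x)^{p/2}+l\bar x^{p-1}}{(l+M)^{p-1}}
\le CM^2(\bar x/M)^{p/2}.
\]
Since $2/q<1$ and $p$ is arbitrary, the lemma follows.
\end{proof}

\subsection{The buffer}

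\begin{lemma}
\label{lem:buffer}
For any choice of signs, $\Pp(Q_N\ne0)\le\Lambda(x)/\eta$.  If
$\Lambda(x)\le\eta/2$, then $\E\norm{Q_N}_2\le\Lambda_2(x)/\eta$.
\end{lemma}

\begin{proof}
The update gives
$\norm{Q_k}_2\le(\norm{Q_{k-1}}_2+\norm{\lambda_k}_1-\eta)_+$.  Iterating,
\[
\norm{Q_N}_2\le\max_{0\le j\le N}\sum_{k>N-j}(\norm{\lambda_k}_1-\eta).
\]
Let $Z_{k,i}$ be independent copies of $Z$, and put
\[
P_k=\sum_i\min\{Z_{k,i},N\}\1_{\{Z_{k,i}>x\}},\qquad
P_k'=\sum_i(Z_{k,i}-N)_+\1_{\{Z_{k,i}>x\}}.
\]
After reversing time, $\norm{Q_N}_2$ is stochastically dominated by
$W=\max_{0\le j\le N}\sum_{k\le j}(P_k+P_k'-\eta)$.

If $P_k'>0$, then $P_k\ge N>\eta N$.  So $W>0$ implies that
$j^{-1}\sum_{k\le j}P_k>\eta$ for some $j$.  These averages form a
nonnegative reverse martingale with mean $\Lambda(x)$.  Doob's maximal
inequality proves the first claim.

Kingman's inequality \cite{Kingman62} states that a random walk from zero
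with i.i.d.\ steps $U$ of negative mean has expected supremum at most
$\Var(U)/(2|\E U|)$.  If $\Lambda(x)\le\eta/2$, it gives
\[
\E W\le\frac{\Var(P_1)}\eta+N\,\E P_1'
\le\frac M\eta\,\E\bigl[\min\{Z,N\}^2+N(Z-N)_+;Z>x\bigr]
=\frac{\Lambda_2(x)}\eta .\qedhere
\]
\end{proof}

\subsection{Analysis of the algorithm}

\begin{proof}[Proof of \eqref{eq:upper-prob} and \eqref{eq:upper-mean}]
We bound the terms of \eqref{eq:terminal}.  Every assertion in this
paragraph holds with overwhelming probability.  If $T=\infty$,
Lemma~\ref{lem:long} gives $\norm{X_{N_0}}_2\le4RM\le c_0N_1/2$.  By
Lemma~\ref{lem:halving}, stage 2 then starts with
$\norm X_\infty\le L\sqrt M$.  If $T<\infty$, it starts at zero.  By
Lemma~\ref{lem:tracking}, stage 3 starts within Euclidean distance
$2\theta M\le c_0N_3/2$ of its target.  Lemma~\ref{lem:halving} now gives
$\norm{X_N}_\infty\le(a+g)\sqrt M$.  Since $\delta\sqrt M$ is a positive
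power of $M$, Lemma~\ref{lem:rule} gives $|m\Sigma_N|\le g\sqrt M$.

There are $O(M)$ steps after stage 0.  By \eqref{eq:truncation}, the
probability that some row has at least $C_2$ medium entries in these steps
is at most $M(C\delta^q)^{C_2}$.  Choose the integer $C_2$ so that this is
$O(M^{-A-2})$.  Medium entries are at most $x$ in absolute value.  Thus
\[
\norm{S_N-Q_N}_\infty\le\kappa\sqrt M+C_2x
\]
outside an event of probability $O(M^{-A-2})$.  On every trajectory,
\[
\norm{S_N-Q_N}_\infty
\le CM^2+(\norm{X_{N_0}}_2-3RM)_++|m|(|\Sigma_N|-M)_+ .
\]
By Lemmas~\ref{lem:long} and~\ref{lem:rule}, the last two terms have
expectation $O(M^{-A})$.  Therefore
$\E(\norm{S_N-Q_N}_\infty-\kappa\sqrt M-C_2x)_+=O(M^{-A})$.
Lemma~\ref{lem:buffer} accounts for $Q_N$ and completes the proof.
\end{proof}

\section{Lower bounds}
\label{sec:lower}

In this section the filtration is generated by the algorithm's entire random
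seed and the columns revealed so far.

\subsection{Entries that arrive too late}
\label{sec:lower-large}

\begin{proposition}
\label{prop:large}
Let the entries be i.i.d.\ with an arbitrary law.  Let $b_l$ be the smallest
median of a sum of $l$ independent copies of $|\xi|$, with $b_0=0$.  For
$x>0$, every online algorithm satisfies
\begin{equation}
\Pp(\norm{S_N}_\infty>x)\ge\tfrac12\bigl(1-e^{-\Theta(x)}\bigr),
\qquad
\Theta(x):=M\sum_{l=1}^N\Pp(|\xi|>2x+2b_l).
\label{eq:large}
\end{equation}
\end{proposition}

\begin{proof}
Let $\tau$ be the first $k$ with $\norm{S_k}_\infty>x+b_{N-k}$.  On
$\{\tau=k\}$, pick the first row $i$ that witnesses this inequality.  With
conditional probability at least $1/2$, we have
$\sum_{j>k}|\xi_{j,i}|\le b_{N-k}$, and then $|S_{N,i}|>x$.  Hence
$\Pp(\norm{S_N}_\infty>x)\ge\Pp(\tau\le N)/2$.

If $|\xi_{k,i}|>2x+2b_{N-k+1}$, then one of $|S_{k-1,i}|$ and $|S_{k,i}|$
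exceeds $x+b_{N-k+1}$.  Since $b_l$ is nondecreasing, $\tau\le k$.  These
$MN$ events are independent, and their probabilities sum to $\Theta(x)$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:lower-prob}]
Put $b=1+|m|$.  Markov's inequality gives $b_l\le2bl$.  If $x\ge2b$ and
$Z=|\xi-m|>5x$, then $|\xi|-2x>Z/2$.  So $|\xi|>2x+2b_l$ for all
$l\le Z/(8b)$.  Since $Z/(8b)>1$, at least $\min\{Z,N\}/(16b)$ of the indices
$1\le l\le N$ qualify.  Thus $\Theta(x)\ge\Lambda(5x)/(16b)$.  Now use
$1-e^{-t}\ge\frac12\min\{1,t\}$.
\end{proof}

\subsection{Infeasibility below the Brownian value}

\begin{proposition}
\label{prop:brownian-lower}
Suppose that the entries are independent with common mean $m$ and variance
one, and that their squares are uniformly integrable over all $M,k,i$.  If
$N/M\to T\in(0,\infty]$ and $0\le\kappa<V_T$, then
$\sup_{\eps\,\mathrm{online}}\Pp(D\le\kappa)\to0$.
\end{proposition}

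\begin{proof}
Fix any sequence of algorithms.  By Proposition~\ref{prop:facts}, there is
$T'<T$ with $\kappa<V_{T'}$.  Take $J,F,\Xi$ from Lemma~\ref{lem:dual}.
Relabel the last $n=J\lfloor T'M/J\rfloor$ steps as $1,\ldots,n$, and divide
them into $J$ equal blocks.  The earlier history belongs to $\cF_0$.

\emph{Decomposition.}
Obtain $\zeta_{k,i}$ by centering
$(\xi_{k,i}-m)\1_{\{|\xi_{k,i}-m|\le M^{1/4}\}}$, and put
$\chi_k=\xi_k-m\1-\zeta_k$.  By uniform integrability, there is
$\delta=\delta_M\to0$ such that every $\zeta_k$ is $\delta$-regular and
$\E\chi_{k,i}^2\le\delta^2$.  The coordinates of $\chi_k$ are independent
and centered, so $\norm{\E[\eps_k\chi_k\mid\cF_{k-1}]}_2\le\delta$.
Separating drift and martingale gives
\[
\E\Bigl\|\sum_k\eps_k\chi_k\Bigr\|_2\le n\delta+\sqrt{nM}\,\delta=o(M).
\]
With the notation \eqref{eq:doob}, we may therefore write
\begin{equation}
\frac{S_N}{\sqrt M}
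=y+b\1+B_{[1,n]}+\frac1M\sum_{k=1}^n\sqrt M\,u_k+\mathcal E,
\qquad\E|\mathcal E|_M\to0 .
\label{eq:lower-decomposition}
\end{equation}
Here $y$ is the component of the normalized initial state orthogonal to $\1$,
so it is $\cF_0$-measurable.  The random scalar $b$ collects the other
component and the contribution of the mean $m$.

By Lemma~\ref{lem:invariance}(b), $|B_{[1,n]}|_M^2\to T'$ in probability.
Also $|\sqrt M u_k|_M\le\sqrt2$.  Hence, on $\{D\le\kappa\}$ and outside an
event of vanishing probability,
\begin{equation}
|y|_M^2+b^2=|y+b\1|_M^2\le C_3^2,
\qquad C_3:=\kappa+\sqrt{T'}+\sqrt2\,T'+1 .
\label{eq:initial-bounded}
\end{equation}

\emph{The test vector.}
Put $\varphi_k=(F_k(Y_{k,i}))_{i\le M}$, as in Lemma~\ref{lem:invariance}.
Its coordinates are bounded by $\sup|F|$, and $\varphi_0=0$ because $F$ is
odd.  If $v$ is $\cF_k$-measurable and $|v|_M$ is bounded by a constant, then
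\begin{equation}
\E|\ip{\varphi_n-\varphi_k}v_M|=O(\sqrt\delta).
\label{eq:orthogonality}
\end{equation}
Indeed, Lemma~\ref{lem:invariance}(a) handles the coordinates with
$|v_i|\le\delta^{-1/2}$, and the others contribute at most
$2\sup|F|\sqrt\delta\,|v|_M^2$.  Apply \eqref{eq:orthogonality} with $k=0$ to
$v=\1$ and to $v=y\1_{\{|y|_M\le C_3\}}$.  It follows that
$\ip{\varphi_n}{y+b\1}_M=o_\Pp(1)$ on the event \eqref{eq:initial-bounded}.
By Lemma~\ref{lem:invariance}(b), in probability,
\[
\ip{\varphi_n}{B_{[1,n]}}_M\to\E[\Xi B_{T'}],\qquad
\frac1M\sum_i|\varphi_{n,i}|\to\E|\Xi| .
\]

\emph{The drift.}
By \eqref{eq:orthogonality}, we may replace $\varphi_n$ by $\varphi_{k-1}$ in
its pairing with $\sqrt Mu_k$.  With $v=\varphi_{k-1}/\sqrt M$,
\[
|\ip{\varphi_{k-1}}{\sqrt Mu_k}_M|
\le\E\bigl[|\ip v{\zeta_k}|\mid\cF_{k-1}\bigr]
\le\cstar|\varphi_{k-1}|_M+o(1),
\]
uniformly in $k$ and in the history.  For the last step, the summands
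$v_i\zeta_{k,i}$ are conditionally independent, centered, and $O(\delta)$,
with total variance at most $|\varphi_{k-1}|_M^2$.  Replacing them by
Gaussians of equal variance in the function $\sqrt{t^2+\theta^2}$ gives an
error at most $\theta+C_\theta\delta$ for each $\theta>0$.

Put $\vartheta=\sqrt{n/(T'M)}$ and
$\gamma_k=\norm{\E[F(\vartheta\mathbf G)\mid\cF^B_{kT'/n}]}_{L^2}$.
Lemma~\ref{lem:invariance}(a), applied to $F_k^2$ and the first $k$ steps,
gives $\E\bigl||\varphi_k|_M^2-\gamma_k^2\bigr|=O(\delta)$ uniformly in $k$.
Since $\vartheta\to1$ and $t\mapsto\norm{\Xi_t}_{L^2}$ is monotone,
\[
\frac1M\sum_{k=1}^n|\varphi_{k-1}|_M
\longrightarrow\int_0^{T'}\norm{\Xi_t}_{L^2}\dd t
\qquad\text{in probability.}
\]

On $\{D\le\kappa\}$ we have
$\ip{\varphi_n}{S_N/\sqrt M}_M\le\kappa M^{-1}\sum_i|\varphi_{n,i}|$.
Insert \eqref{eq:lower-decomposition} and the estimates above.  Outside an
event of vanishing probability, $D\le\kappa$ then implies
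$\mathcal L(\Xi)\le o_\Pp(1)$.  Since $\mathcal L(\Xi)$ is a positive
constant, $\Pp(D\le\kappa)\to0$.
\end{proof}

\section{Tail conditions and moment bounds}
\label{sec:consequences}

\subsection{The sharp condition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
When $\sigma<\infty$, rescale so that $\sigma=1$.  Part (iii) is
Proposition~\ref{prop:brownian-lower}.

For (i), condition \eqref{eq:tail} gives $\E Z^{5/2}<\infty$ and
$\E[Z^2;Z>x]=o(1/x)$.  Fix $\kappa_0\in(V_T,\kappa)$.  Apply
Theorem~\ref{thm:quantitative} with $q=5/2$, $A=1$, and target $\kappa_0$,
and take $x=(\kappa-\kappa_0)\sqrt M/C$.  Then $\Lambda_2(x)=o(\sqrt M)$ and
$\Lambda(x)\le\Lambda_2(x)/x\to0$.  So
$\Pp(D>\kappa)+\E(D-\kappa)_+\to0$.  Letting $\kappa\downarrow V_T$ and using
(iii) gives $\opt/\sqrt M\to V_T$.

For (ii), suppose that $\inf\Pp(D>\kappa)\to0$ for some $\kappa$, which we
may take positive.  By \eqref{eq:large}, $\Theta(\kappa\sqrt M)\to0$.  The
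term $l=1$ gives $M\,\Pp(|\xi|>3\kappa\sqrt M)\to0$.  Hence $\E|\xi|<\infty$
and $b_l\le2l\,\E|\xi|$.  The terms $l\le\sqrt M$ now give
\begin{equation}
M\lfloor\sqrt M\rfloor\,
\Pp\bigl(|\xi|>(2\kappa+4\E|\xi|)\sqrt M\bigr)\le\Theta(\kappa\sqrt M).
\label{eq:necessity}
\end{equation}
Since $M$ runs through all integers, \eqref{eq:tail} follows.  This proves
the first assertion of (ii).  For $0<\kappa'<V_T$, every algorithm has
$\E D\ge\kappa'\,\Pp(D>\kappa')+\Pp(D>V_T+1)$.  The second assertion follows
from the first and (iii), on letting $\kappa'\uparrow V_T$.
\end{proof}

The same proof extends \cite[Theorem~6.1]{JL26}, which assumes uniformly
integrable fourth moments.

\begin{theorem}[Independent entries]
\label{thm:array}
Let the entries be independent with a common mean and variance one, and
suppose that $\sup_{M,k,i}x^3\,\Pp(|\xi_{k,i}|>x)\to0$.  Then the conclusions
of Theorem~\ref{thm:main}(i) and (iii) hold with $\sigma=1$.
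\end{theorem}

\begin{proof}
Use the envelope defined by
$\Pp(Z>x)=\sup_{M,k,i}\Pp(|\xi_{k,i}-m|>x)$.  It satisfies \eqref{eq:tail},
so the proofs of (i) and (iii) apply unchanged.
\end{proof}

\subsection{Lighter and heavier tails}

\begin{proof}[Proof of Corollary~\ref{cor:rate}]
Apply Theorem~\ref{thm:quantitative} with $q=3$, $A=s$, and target
$\kappa_0\in(V_T,\kappa)$, and take $x=(\kappa-\kappa_0)\sqrt M/C$.  Both
$\Lambda(x)\le KMx^{1-s}$ and $\Lambda_2(x)/\sqrt M\le K\sqrt M\,x^{2-s}$ are
$O(M^{-(s-3)/2})$.  This gives the upper bound.

For the lower bound, take a symmetric law with
\[
\Pp(|\xi|=6\kappa\sqrt M)=(K-1)(6\kappa\sqrt M)^{-s}.
\]
Put the remaining mass at $\pm t_M$, where $t_M\le1$ makes the variance one.
For large $M$ this is possible, and the law belongs to $\mathcal M_s(K)$.
It has $\Lambda(5\kappa\sqrt M)\asymp M^{-(s-3)/2}$, so \eqref{eq:lower-prob}
applies.
\end{proof}

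\begin{proof}[Proof of Corollary~\ref{cor:order}]
Write $\mathcal I$ for the integral in \eqref{eq:order}.  Integrating
\eqref{eq:lower-prob} gives $\opt\ge c'\mathcal I-O(1)$ for some $c'>0$.
Theorem~\ref{thm:main}(iii) gives $\opt\ge(V_T-o(1))\sqrt M$.  Together they
prove the lower bound.

For the upper bound, choose $q\in(2,3]$ with $K=\E Z^q<\infty$, and let $C$
be given by Theorem~\ref{thm:quantitative} with $\kappa=V_T+1$ and $A=1$.
Put $x=\inf\{t\ge1:\Lambda(t)\le1/C\}$.  Right continuity gives
$\Lambda(x)\le1/C$.  Since $\Lambda(t)\le KMt^{1-q}$, we have
$x=O(M^{1/(q-1)})=o(M^{2/q})$.  Moreover, $x\le1+C\mathcal I$ and
$\Lambda_2(x)\le x+\mathcal I$.  Now \eqref{eq:upper-mean} proves
\eqref{eq:order}.

If $\Pp(|\xi|>t)=O(t^{-s})$ with $s>2$, then $\Lambda(t)=O(Mt^{1-s})$ and
$\mathcal I=O(M^{1/(s-1)})$.  A matching lower bound on the tail gives a
matching lower bound on $\mathcal I$, because $\Lambda(t)\ge Mt\,\Pp(Z>t)$
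for $t\le N$.  After rescaling, the case $s=3$ proves sufficiency in the last
assertion; point masses are handled by alternating signs.  Conversely, if
$\opt=O(\sqrt M)$, then Markov's inequality and \eqref{eq:large} show that
$\Theta(\kappa\sqrt M)$ is bounded for some $\kappa$.  As before, the term
$l=1$ gives $\E|\xi|<\infty$, and \eqref{eq:necessity} bounds
$t^3\,\Pp(|\xi|>t)$.
\end{proof}

\section{The symmetric binary perceptron}
\label{sec:sbp}

At margin $\kappa>0$, the symmetric binary perceptron requires
$\norm{S_N}_\infty\le\kappa\sqrt N$.  Call a density $\alpha>0$
\emph{achievable} if, along every sequence with $M/N\to\alpha$, online
algorithms meet this requirement with probability tending to one.  By
\cite[Lemma~7.1]{JL26}, $R_\alpha=\sqrt\alpha\,V_{1/\alpha}$ is a continuous
increasing bijection of $(0,\infty)$.  Let $\alpha_*(\kappa)$ solve
$R_\alpha=\kappa$.  This is the Gaussian online threshold.

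\begin{corollary}
Let $\mu$ have variance one and any mean.  If \eqref{eq:tail} holds, then
every $\alpha<\alpha_*(\kappa)$ is achievable, and for
$\alpha>\alpha_*(\kappa)$ the best success probability tends to zero.  If
\eqref{eq:tail} fails, then no positive density is achievable at any margin.
\end{corollary}

\begin{proof}
The requirement is $D\le\kappa\sqrt{N/M}$, and
$\kappa\sqrt{N/M}\to\kappa/\sqrt\alpha$.  Apply Theorem~\ref{thm:main} with
$T=1/\alpha$.
\end{proof}

\paragraph{Open questions.}
For tails of index $s\in(2,3]$, Corollary~\ref{cor:order} gives the order of
the optimum but not its leading constant.  We have not treated $N=o(M)$,
where Proposition~\ref{prop:large} imposes a condition that depends on the
aspect ratio.  Nor have we found a necessary and sufficient condition for
laws that vary with $M$.  Such a condition must involve more than $\Lambda$:
entries equal to $\pm\sqrt M$ with total probability $1/M$, and zero
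otherwise, have discrepancy of order $\sqrt M\log\log M$ at long horizons
\cite{Wengiel26}.  In particular, Theorem~\ref{thm:quantitative} does not
extend to $q=2$.  The problem of computing $V_\infty$, raised in \cite{JL26},
is also left open.

\end{document}
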